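\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\triv}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\wD}{\widehat{\mathcal D}_t}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
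\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title{Partial traces and the abelian envelope of the Deligne category $\Rep(GL_t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud, Hinich and Serganova proved that for each integer $t$ the Deligne category $\cD_t=\Rep(GL_t)$ has an abelian envelope $\cV_t$. We give a short proof in which the only input from representation theory is the spectrum of the Jucys--Murphy elements. This spectrum shows that a certain partial trace form is nondegenerate, which forces every morphism of $\cD_t$ to split after tensoring with a large square Schur functor. The category $\cV_t$ and its universal property then come from a localization. As consequences we recover the description of $\cV_t$ as a limit of the categories $\Rep(GL(m|n))$ and the answer to Deligne's question on tensor functors out of $\cD_t$.
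\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an integer $t$. The Deligne category $\cD_t=\Rep(GL_t)$ is the Karoubian rigid symmetric monoidal (SM) category over $\C$ freely generated by an object $X$ of dimension $t$. It is not abelian. In this paper we give a short proof of the main theorem of Entova-Aizenbud, Hinich and Serganova \cite{EHS}, which provides its abelian envelope.

\begin{introtheorem}\label{thm:universal}
There exist a tensor category $\cV_t$ and a fully faithful SM functor $I:\cD_t\to\cV_t$ with the following property. Put $V_t=I(X)$. For every tensor category $\cC$, the assignments $U\mapsto U\circ I$ and $U\mapsto U(V_t)$ are equivalences from the groupoid of exact SM functors $\cV_t\to\cC$ to, respectively,
\begin{enumerate}[label=(\alph*)]
\item the groupoid of faithful SM functors $\cD_t\to\cC$;
\item the groupoid of $t$-dimensional objects of $\cC$ on which no Schur functor vanishes.
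\end{enumerate}
\end{introtheorem}

No finiteness condition is imposed on $\cC$.

\subsection{}
In \cite{EHS} the category $\cV_t$ is glued from subcategories of $\Rep(GL(m|n))$ with $m-n=t$. The proof of its universal property there uses Kac modules, translation functors and representations of $\mathfrak{gl}(\infty|\infty)$.

The shortest earlier proof known to us is due to Coulembier \cite{Co}. Call a morphism $f$ \emph{split} if $fgf=f$ for some $g$. Using sheaves for a linear Grothendieck topology, he shows that an abelian envelope exists whenever each morphism becomes split after tensoring with a ``strongly faithful'' object. For $\cD_t$ he derives the splitting from three theorems on supergroups \cite[\S\S1.4, 2.3]{Co}:
\begin{itemize}
\item the functor $\cD_t\to\Rep(GL(m|n))$ is full;
\item it is faithful in total degrees below $2(m+1)(n+1)$;
\item it takes an object of degree $mn$ to a projective module.
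\end{itemize}
Other general approaches to abelian envelopes are developed in \cite{BEO,CEOP,FG,FLP}.

\subsection{}
Our proof of Theorem \ref{thm:universal} needs neither supergroups, nor invariant theory, nor sheaves. We obtain the splitting, with an explicit object, from a computation in the group algebra of a symmetric group. Let $\cD_t^k$ consist of the direct summands of direct sums of the objects $X^{\otimes p}\otimes X^{*\otimes q}$ with $p+q\le k$.

\begin{introtheorem}\label{thm:split}
Let $\lambda$ be a square Young diagram with side at least $k+|t|$. Then $S^\lambda X\otimes f$ is split for every morphism $f$ of $\cD_t^k$.
\end{introtheorem}

Put $Z=S^\lambda X$. The proof has two steps.
\begin{itemize}
\item No box near the boundary of a large square, and outside it, has content $-t$. This makes the partial trace form on $\End(Z\otimes A)$ nondegenerate for $A\in\cD_t^k$.
\item Nondegeneracy turns the splitting of $Z\otimes f$ into the vanishing of certain scalars. These can be computed in super vector spaces, where every morphism is split.
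\end{itemize}

The category $\cV_t$ is then built like a field of fractions. We take the presheaves on $\cD_t$ that become representable after tensoring with a nonzero summand of a tensor power of $X$, and divide by those that become zero.

\subsection{}
The category so obtained is the one constructed in \cite{EHS}. We prove this directly, so that Theorem \ref{thm:universal} also holds for the original definition. Let $\Rep^k(GL(m|n))$ consist of the subquotients of the modules coming from $\cD_t^k$.

\begin{introtheorem}\label{thm:limit}
For fixed $k$ and all large $m,n$ with $m-n=t$, the Duflo--Serganova functor is an equivalence $\Rep^k(GL(m|n))\to\Rep^k(GL(m-1|n-1))$. There is an SM equivalence
$$\cV_t\simeq\varinjlim_k\ \varprojlim_{m-n=t}\Rep^k(GL(m|n))$$
taking $V_t$ to the system of standard modules.
\end{introtheorem}

We do not reprove the explicit stability range or the highest weight structure found in \cite{EHS}; neither is needed here. As in that paper, Theorem \ref{thm:universal} and Deligne's Tannakian theorems together answer \cite[Question 10.18]{D}.

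\begin{introtheorem}\label{thm:Deligne}
Let $C$ be an object of dimension $t$ in a tensor category $\cT$.
\begin{enumerate}[label=(\alph*)]
\item If no Schur functor vanishes on $C$, there is an essentially unique exact SM functor $U:\cV_t\to\cT$ taking $V_t$ to $C$.
\item Otherwise, there is exactly one pair $(m,n)$ for which some exact SM functor $U:\Rep(GL(m|n))\to\cT$ takes $\C^{m|n}$ to $C$. It satisfies $m-n=t$.
\end{enumerate}
In both cases the SM functor $\cD_t\to\cT$ defined by $C$ factors through $U$. If $\cT$ is pre-Tannakian, then $U$ induces an equivalence of its source with $\Rep_\cT(GL(C),\epsilon)$.
\end{introtheorem}

\begin{introcorollary}\label{cor:Deligne}
Let $t=t_1+t_2$ with $t_1\notin\Z$, and let $C\in\cD_{t_1}\otimes\cD_{t_2}$ be the direct sum of the two generators. There is an essentially unique SM equivalence $\cV_t\to\Rep_{\cD_{t_1}\otimes\cD_{t_2}}(GL(C),\epsilon)$ taking $V_t$ to $C$.
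\end{introcorollary}

\subsection{}
Several ideas below come from earlier work. Splitting after a tensor product is the mechanism of \cite{CO,EHS,Co,BEO}, and rectangular Schur functors already occur in \cite{EHS}, as typical modules. Presheaves modulo torsion were used by O'Sullivan \cite{OS} for categories with a faithful functor to super vector spaces, a hypothesis which $\cD_t$ does not satisfy. The proof of Proposition \ref{prop:ff} verifies Coulembier's strong faithfulness, or O'Sullivan's fractional closedness, by inspecting diagrams, as is done in \cite{Co,FLP}.

Our trace argument is a relative version of Jannsen's proof of semisimplicity \cite{J}. In the theory of modified traces, nondegeneracy is deduced from projectivity (see \cite{GKP}); we argue in the opposite direction. To our knowledge this proof of the splitting property is new.

\subsection{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:prelim} fix notation and recall standard facts. Theorem \ref{thm:split} is proved in Section \ref{sec:split}. Section \ref{sec:V} constructs $\cV_t$, and Section \ref{sec:universal} completes the proof of Theorem \ref{thm:universal}. Sections \ref{sec:limit} and \ref{sec:Deligne}, which are not used in that proof, contain Theorems \ref{thm:limit} and \ref{thm:Deligne}.

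\section{Notation}\label{sec:notation}

All categories and functors are $\C$-linear. We write $Z\otimes f$ for $\id_Z\otimes f$. In a Karoubian category, a split morphism is the direct sum of an isomorphism and a zero morphism.

\subsection{Tensor categories}\label{ss:tensor}
A \emph{tensor category} is an essentially small abelian rigid SM category with $\End(\triv)=\C$. It is \emph{pre-Tannakian} if its objects have finite length and its $\Hom$-spaces have finite dimension.

Tensoring with a dualizable object of an abelian SM category is exact, since it has both adjoints. The unit of a tensor category $\cC$ is simple \cite[Proposition 1.17]{DM}, so $\ev_T:T^*\otimes T\to\triv$ is an epimorphism for every $T\neq0$. Hence exact SM functors between tensor categories are faithful. For the same reason $T\otimes-$ is faithful on the ind-completion $\Ind\cC$, a cocomplete abelian SM category whose tensor product is exact and cocontinuous in each variable. We often use that an exact faithful functor reflects exactness.

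\subsection{Partial traces}
For $A$ dualizable, $\tr_A:\End(Z\otimes A)\to\End(Z)$ denotes the partial trace. It is a map of $\End(Z)$-bimodules, it commutes with SM functors, and $\tr_{A\otimes B}=\tr_A\circ\tr_B$. Moreover,
\begin{equation}\label{eq:cyclic}
\tr_A\bigl((Z\otimes g)\,u\bigr)=\tr_A\bigl(u\,(Z\otimes g)\bigr)
\qquad\text{for }g\in\End(A),\ u\in\End(Z\otimes A).
\end{equation}

\section{Preliminaries on Deligne categories}\label{sec:prelim}

\subsection{}\label{ss:facts}
Put $X^{p,q}=X^{\otimes p}\otimes X^{*\otimes q}$. We use the following properties of $\cD_t$, see \cite[\S10]{D}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every object is a summand of a finite direct sum of objects $X^{p,q}$. One has $\End(X^{\otimes r})=\C[S_r]$, and $\Hom(X^{\otimes r},X^{\otimes s})=0$ for $r\ne s$. The other $\Hom$-spaces are given by duality: $\Hom(X^{p,q},X^{p',q'})\cong\Hom(X^{\otimes(p+q')},X^{\otimes(p'+q)})$.
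\item\label{D2} For any Karoubian SM category $\cA$, evaluation at $X$ is an equivalence from the groupoid of SM functors $\cD_t\to\cA$ to the groupoid of dualizable objects of dimension $t$ in $\cA$.
\end{enumerate}

In particular, for $m-n=t$ there is an SM functor from $\cD_t$ to super vector spaces taking $X$ to $\C^{m|n}$. The algebra $\C[S_r]$ acts faithfully on $(\C^m)^{\otimes r}$ when $m\ge r$. So by \ref{D1}, a given nonzero morphism or object of $\cD_t$ has nonzero image under this functor for all large $m$.

\subsection{Denominators}
\begin{definition}
A \emph{denominator} is an object of $\cD_t$ isomorphic to the image of a nonzero idempotent $e\in\C[S_d]=\End(X^{\otimes d})$, for some $d\ge0$.
\end{definition}

A denominator is a nonzero direct sum of objects $S^\lambda X$. A tensor product of denominators is a denominator, because $\C[S_d]\otimes\C[S_{d'}]$ embeds in $\C[S_{d+d'}]$. Each condition that we impose on a denominator $Z$ will remain true for $Z'\otimes Z$. Thus finitely many such conditions can be met simultaneously.

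\section{Splitting of morphisms in \texorpdfstring{$\cD_t$}{Dt}}\label{sec:split}

In this section $\lambda$ is a square with side $a\ge k+|t|$, and $d=a^2$. Let $e\in\C[S_d]$ be a primitive idempotent of type $\lambda$, with image $Z=S^\lambda X$. Since $\End(Z)=e\,\C[S_d]\,e$ is one-dimensional, the partial trace $\tr_A$ is a linear form
$$\tau:\End(Z\otimes A)\to\C.$$

\subsection{The partial trace form}
The Jucys--Murphy element $J_j=\sum_{i<j}(i\,j)$ commutes with $S_{j-1}$. We recall its spectrum \cite{OV}. An irreducible $S_{d+r}$-module has a basis indexed by the standard tableaux of its shape. On each basis vector, $J_j$ acts by the content (column minus row) of the box containing $j$. The vector lies in the $S_d$-isotypic component given by the diagram which $1,\dots,d$ occupy.

\begin{lemma}\label{lem:JM}
For $r\le k$, the form $\tau(uv)$ on $\End(Z\otimes X^{\otimes r})=e\,\C[S_{d+r}]\,e$ is nondegenerate.
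\end{lemma}

\begin{proof}
Let $\pi_j:\C[S_j]\to\C[S_{j-1}]$ be the linear projection that kills the permutations moving $j$. It is a map of $\C[S_{j-1}]$-bimodules. The partial trace over the last factor of $X^{\otimes j}$ is
$$u\mapsto\pi_j\bigl((t+J_j)u\bigr).$$
Indeed, for $\sigma\in S_{j-1}$ and $i<j$, both maps send $\sigma$ to $t\sigma$ and $(i\,j)\sigma$ to $\sigma$. Iterating, we get
$$\tr_{X^{\otimes r}}(u)=\pi_{d+1}\cdots\pi_{d+r}(\Delta u),\qquad \Delta=(t+J_{d+1})\cdots(t+J_{d+r}).$$
The element $\Delta$ commutes with $e$.

Consider a diagram obtained by adding $r$ boxes to $\lambda$. An added box lies either below row $a$ and in the first $r$ columns, or to the right of column $a$ and in the first $r$ rows. Its content therefore has absolute value at least $a+1-r>|t|$. Hence $\Delta$ acts invertibly on the $\lambda$-isotypic component of any $S_{d+r}$-module. In particular, left multiplication by $\Delta$ is injective on $e\,\C[S_{d+r}]$.

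Now let $0\ne u\in e\,\C[S_{d+r}]\,e$, and let $c:\C[S_{d+r}]\to\C$ be the coefficient of the identity, so that $c(xy)=c(yx)$. Since $\Delta u\ne0$, there is a permutation $\sigma$ with $c(\Delta u\sigma)\ne0$. For $v=e\sigma e$ we have
$$c(\Delta uv)=c(e\Delta u\sigma)=c(\Delta u\sigma)\neq0.$$
The projections $\pi_j$ preserve the coefficient of the identity, so $\tr_{X^{\otimes r}}(uv)\ne0$.
\end{proof}

\begin{corollary}\label{cor:nondeg}
If $A$ is a direct sum of objects $X^{p,q}$ with $p+q\le k$, then the form $\tau(uv)$ on $\End(Z\otimes A)$ is nondegenerate.
\end{corollary}

\begin{proof}
The form is a direct sum of pairings
$$\Hom(Z\otimes X^{p,q},Z\otimes X^{p',q'})\times\Hom(Z\otimes X^{p',q'},Z\otimes X^{p,q})\to\C.$$
By \ref{D1}, both spaces vanish unless $p+q'=p'+q$. If this common value is $r$, then $r\le k$, and duality identifies both spaces with $\End(Z\otimes X^{\otimes r})$. The pairing joins each leg $X$ or $X^*$ of $u$ to the corresponding leg of $v$, so it is not changed by moving legs between source and target. It is therefore the pairing of Lemma \ref{lem:JM}.
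\end{proof}

\subsection{Proof of Theorem \ref{thm:split}}
Embed the direct sum of the source and the target of $f$ as a summand in an object $A$ as in Corollary \ref{cor:nondeg}. Extending $f$ by zero, we may assume that $f\in\End(A)$. Put $E=\End(Z\otimes A)$ and $w=Z\otimes f$. We must show that $w\in wEw$.

By Corollary \ref{cor:nondeg}, every linear form on $E$ is $x\mapsto\tau(xv)$ for some $v\in E$. So it suffices to prove that
$$\tau(wuwv)=0\ \text{ for all }u\in E\qquad\Longrightarrow\qquad\tau(wv)=0.$$
By \eqref{eq:cyclic} we have $\tau(wuwv)=\tau(uwvw)$. Thus the hypothesis and nondegeneracy give $wvw=0$.

Choose an SM functor $\omega$ from $\cD_t$ to super vector spaces with $\omega(Z)\ne0$, as in \S\ref{ss:facts}. Choose an even linear map $g$ with $\omega(f)\,g\,\omega(f)=\omega(f)$, and put $\gamma=\omega(Z)\otimes g$. Then $\omega(w)\gamma\,\omega(w)=\omega(w)$, and \eqref{eq:cyclic} gives
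$$\tau(wv)\,\id_{\omega(Z)}=\tr_{\omega(A)}\bigl(\omega(w)\,\gamma\,\omega(w)\,\omega(v)\bigr)=\tr_{\omega(A)}\bigl(\gamma\,\omega(wvw)\bigr)=0.$$
Hence $\tau(wv)=0$. \qed

\section{The category \texorpdfstring{$\cV_t$}{Vt}}\label{sec:V}

\subsection{Construction}\label{ss:construction}
Let $\wD$ be the abelian category of linear functors from $\cD_t^{\mathrm{op}}$ to vector spaces. We identify $\cD_t$ with the full subcategory of representable functors. Day convolution extends the SM structure of $\cD_t$ to $\wD$, and has the following universal property \cite{IK}. If $\cA$ is a cocomplete SM category whose tensor product is cocontinuous in each variable, then every SM functor $F:\cD_t\to\cA$ extends to a cocontinuous SM functor $\widehat F:\wD\to\cA$.

Define full subcategories $\cN\subset\cP\subset\wD$ by
\begin{align*}
\cP&=\{M: Z\otimes M\in\cD_t\text{ for some denominator }Z\},\\
\cN&=\{M: Z\otimes M=0\text{ for some denominator }Z\}.
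\end{align*}

\begin{lemma}\label{lem:P}
For each morphism $f$ of $\cP$ there is a denominator $Z$ such that $Z\otimes f$ is a split morphism of $\cD_t$. The category $\cP$ is an abelian SM subcategory of $\wD$, and $\cN$ is a Serre subcategory of $\cP$.
\end{lemma}

\begin{proof}
One denominator moves $f$ into $\cD_t$, and by Theorem \ref{thm:split} a second one splits it. Let $Z$ be their product. The functor $Z\otimes-$ is exact on $\wD$. So $Z\otimes\Ker f$ and $Z\otimes\Coker f$ are the kernel and cokernel of a split morphism of $\cD_t$, and they lie in $\cD_t$. Thus $\cP$ is closed under kernels and cokernels. The remaining claims follow from the same exactness and from the fact that denominators can be multiplied.
\end{proof}

\begin{definition}
The category $\cV_t$ is the Serre quotient $\cP/\cN$, and $I$ is the composition $\cD_t\subset\cP\to\cV_t$.
\end{definition}

Recall \cite{G} that $\cV_t$ is abelian, has the same objects as $\cP$, and receives an exact functor from $\cP$ that kills precisely $\cN$. It is the localization of $\cP$ at the class $\Sigma$ of morphisms with kernel and cokernel in $\cN$, and each of its morphisms is a fraction $gs^{-1}$ with $s\in\Sigma$.

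In our case $s\in\Sigma$ if and only if $Z\otimes s$ is invertible for some denominator $Z$. Hence $\Sigma$ is stable under tensoring with any object of $\cP$. By the universal property of localization, the tensor product and its constraints descend to $\cV_t$, and so does any SM functor on $\cP$ that inverts $\Sigma$. In particular $I$ is an SM functor. We omit $I$ from the notation for objects.

\subsection{Properties of the category \texorpdfstring{$\cV_t$}{Vt}}

\begin{lemma}\label{lem:V}
\mbox{}
\begin{enumerate}
\item\label{V1} For every denominator $Z$, the functor $Z\otimes-$ on $\cV_t$ is exact and faithful.
\item\label{V2} For every morphism $\phi$ of $\cV_t$ there are a denominator $Z$ and a split morphism $h$ of $\cD_t$ with $Z\otimes\phi=I(h)$.
\item\label{V3} The tensor product of $\cV_t$ is exact in each variable.
\item\label{V4} Every $M\in\cV_t$ has a presentation $A\overset{\alpha}{\twoheadrightarrow}M\overset{\beta}{\hookrightarrow}B$ with $A,B\in\cD_t$.
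\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor is exact because $Z$ is dualizable. It kills no nonzero object, because $Z\otimes M\in\cN$ implies $M\in\cN$.

(2) Write $\phi=gs^{-1}$ and choose $Z$ so that $Z\otimes s$ is invertible in $\cP$. Then $Z\otimes\phi$ comes from a morphism of $\cP$, to which we apply Lemma \ref{lem:P}.

(3) Given $M$, choose $Z$ with $Z\otimes M\in\cD_t$. The functor $Z\otimes M\otimes-$ is exact, so $M\otimes-$ is exact by (1).

(4) With the same $Z$, consider
\begin{equation}\label{eq:presentation}
Z^*\otimes Z\otimes M\xrightarrow{\ \ev_Z\otimes M\ }M\xrightarrow{\ \coev_Z\otimes M\ }Z\otimes Z^*\otimes M .
\end{equation}
The outer terms lie in $\cD_t$. By the zigzag identities, tensoring with $Z$ makes the first arrow a split epimorphism and the second a split monomorphism. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:rigid}
The category $\cV_t$ is rigid.
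\end{lemma}

\begin{proof}
This is the standard argument for an exact tensor product. Applying Lemma \ref{lem:V}\eqref{V4} twice, write a given object as $M=\Coker(f:A\to B)$ with $A,B$ dualizable. Put $M'=\Ker(f^*:B^*\to A^*)$. The evaluation of $B$ induces a morphism $\varepsilon:M'\otimes M\to\triv$. For all objects $S,T$, exactness of the tensor product gives
\begin{align*}
\Hom(S,T\otimes M')&=\Ker\bigl(\Hom(S,T\otimes B^*)\to\Hom(S,T\otimes A^*)\bigr)\\
&\cong\Ker\bigl(\Hom(S\otimes B,T)\to\Hom(S\otimes A,T)\bigr)=\Hom(S\otimes M,T),
\end{align*}
and this bijection is $\psi\mapsto(T\otimes\varepsilon)(\psi\otimes M)$. Define the coevaluation $\triv\to M\otimes M'$ as the preimage of $\id_M$. One zigzag identity holds by definition. The other follows from injectivity of the bijection for $S=M'$ and $T=\triv$.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $I$ is fully faithful.
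\end{proposition}

\begin{proof}
By additivity and duality, it suffices to consider morphisms $X^{\otimes r}\to X^{\otimes s}$. If $I(h)=0$, then the image of $h$ lies in $\cN$. So $e\otimes h=0$ for a nonzero idempotent $e\in\C[S_d]$, and $h=0$ by \ref{D1}. Thus $I$ is faithful.

Let $\phi:X^{\otimes r}\to X^{\otimes s}$ be a morphism of $\cV_t$. By Lemma \ref{lem:V}\eqref{V2}, there are a nonzero idempotent $e\in\C[S_d]$ and a morphism $b:X^{\otimes(d+r)}\to X^{\otimes(d+s)}$ of $\cD_t$ with
$$I(e)\otimes\phi=I(b).$$
If $r\ne s$, then $b=0$, and $\phi=0$ by Lemma \ref{lem:V}\eqref{V1}.

Suppose that $r=s$. Divide $\{1,\dots,2d+r\}$ into consecutive blocks of sizes $d,d,r$, and let $\sigma$ interchange the first two blocks. The morphism $I(e\otimes b)=I(e)\otimes I(e)\otimes\phi$ commutes with $\sigma$. Since $I$ is faithful,
\begin{equation}\label{eq:swap}
e\otimes b=\sigma(e\otimes b)\sigma\qquad\text{in }\C[S_{2d+r}].
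\end{equation}
Every permutation occurring on the right preserves the second block, so the same holds on the left. As $e\neq0$, this means that $b\in\C[S_d\times S_r]$. Write $b=\sum_{\rho\in S_r}b_\rho\otimes\rho$. Then \eqref{eq:swap} says that $e\otimes b_\rho=b_\rho\otimes e$, so each $b_\rho$ is a multiple of $e$. Hence $b=e\otimes y$ with $y\in\C[S_r]$, and $\phi=I(y)$ by Lemma \ref{lem:V}\eqref{V1}.
\end{proof}

In particular $\End_{\cV_t}(\triv)=\C$, and every object of $\cV_t$ is the image of a morphism of $\cD_t$. So $\cV_t$ is essentially small, and it is a tensor category. From now on we regard $\cD_t$ as a full subcategory of $\cV_t$.

\section{Universal property}\label{sec:universal}

\subsection{Extension of functors}

\begin{proposition}\label{prop:exist}
Let $\cC$ be a tensor category and $F:\cD_t\to\cC$ an SM functor such that no Schur functor vanishes on $F(X)$. Then $F\cong U\circ I$ for an exact SM functor $U:\cV_t\to\cC$.
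\end{proposition}

\begin{proof}
Extend $F$ to $\widehat F:\wD\to\Ind\cC$. For every denominator $Z$ we have $F(Z)\ne0$, so $F(Z)\otimes-$ is exact and faithful on $\Ind\cC$.

Let $\xi$ be a short exact sequence in $\cP$. By Lemma \ref{lem:P}, the sequence $Z\otimes\xi$ is split exact for some denominator $Z$. Then $F(Z)\otimes\widehat F(\xi)\cong\widehat F(Z\otimes\xi)$ is split exact, so $\widehat F(\xi)$ is exact. Likewise, $Z\otimes M=0$ implies $\widehat F(M)=0$.

Thus $\widehat F$ is exact on $\cP$ and kills $\cN$, so it induces an exact SM functor $U:\cV_t\to\Ind\cC$ extending $F$. Each object of $\cV_t$ is the image of a morphism of $\cD_t$, so $U$ takes values in $\cC$.
\end{proof}

\subsection{Extension of isomorphisms}

\begin{lemma}\label{lem:unique}
Let $\cA$ be an abelian SM category with right exact tensor product, and let $U,U':\cV_t\to\cA$ be exact SM functors. Every SM isomorphism $\theta:U\circ I\to U'\circ I$ extends uniquely to an SM isomorphism $U\to U'$.
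\end{lemma}

\begin{proof}
Choose a presentation $A\overset{\alpha}{\twoheadrightarrow}M\overset{\beta}{\hookrightarrow}B$ of each object $M$, taking the trivial one if $M\in\cD_t$. The objects $U(M)$ and $U'(M)$ are the images of $U(\beta\alpha)$ and $U'(\beta\alpha)$. Since $\beta\alpha$ is a morphism of $\cD_t$, the maps $\theta_A$ and $\theta_B$ induce an isomorphism $\theta_M$ between these images. No other extension is possible, because $U(\alpha)$ is an epimorphism.

Let $\phi:M\to M'$ be a morphism, and let $(\alpha',\beta')$ be the presentation of $M'$. Naturality of $\theta$ for the morphism $\beta'\phi\alpha$ of $\cD_t$ reads
$$U'(\beta')\,\theta_{M'}\,U(\phi)\,U(\alpha)=U'(\beta')\,U'(\phi)\,\theta_M\,U(\alpha).$$
Cancelling the monomorphism $U'(\beta')$ and the epimorphism $U(\alpha)$ gives naturality for $\phi$. Finally, $\theta_{M\otimes M'}$ and $\theta_M\otimes\theta_{M'}$ agree, because they agree after composition with the epimorphism $U(\alpha)\otimes U(\alpha')$.
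\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
By Lemma \ref{lem:unique}, the functor $U\mapsto U\circ I$ is fully faithful. Consider three conditions on an SM functor $F:\cD_t\to\cC$:
\begin{enumerate}[label=(\roman*)]
\item $F\cong U\circ I$ for an exact SM functor $U$;
\item $F$ is faithful;
\item no Schur functor vanishes on $F(X)$.
\end{enumerate}
Condition (i) implies (ii), since $U$ and $I$ are faithful. Condition (ii) implies (iii), since $S^\lambda X\ne0$ for all $\lambda$. Condition (iii) implies (i) by Proposition \ref{prop:exist}. This proves (a), and (b) follows from \ref{D2}. \qed

\begin{corollary}\label{cor:finite}
The category $\cV_t$ is pre-Tannakian.
\end{corollary}

\begin{proof}
Write $t=t_1+t_2$ with $t_1\notin\Z$. The categories $\cD_{t_i}$ are semisimple \cite[Th\'eor\`eme 10.5]{D}, so $\cD_{t_1}\otimes\cD_{t_2}$ is a semisimple pre-Tannakian category. No Schur functor vanishes on the first generator, hence none vanishes on the direct sum of the two generators. So $\cV_t$ has an exact faithful functor to a pre-Tannakian category.
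\end{proof}

\section{The limit of the categories \texorpdfstring{$\Rep(GL(m|n))$}{Rep(GL(m|n))}}\label{sec:limit}

\subsection{}
As in \cite{EHS}, the category $\Rep(GL(m|n))$ consists of the finite-dimensional representations on which $\mathrm{diag}(1_m,-1_n)$ acts by the parity. Put $\cR_n=\Rep(GL(n+t|n))$, and let $F_n:\cD_t\to\cR_n$ take $X$ to the standard module. Let $\cR_n^k$ and $\cV_t^k$ be the full subcategories of subquotients of objects of $F_n(\cD_t^k)$ and $\cD_t^k$, respectively. We need three classical facts.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The functor $F_n$ is full. This is Schur--Weyl duality for $GL(m|n)$ \cite{S,BR}.
\item\label{R2} Contragredient duality is an exact contravariant autoequivalence of $\cR_n$. It fixes, up to isomorphism, each simple module and each $F_n(X^{p,q})$.
\item\label{R3} The Duflo--Serganova functor $\cH(M)=\Ker x/\operatorname{Im}x$, for an odd root vector $x$, is an SM functor from $\cR_n$ to the finite-dimensional $GL(n+t-1|n-1)$-supermodules. It takes the standard module to the standard module \cite{DS}. Thus $\cH\circ F_n\cong F_{n-1}$.
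\end{enumerate}

We will construct equivalences $\cV_t^k\to\cR_n^k$ for large $n$, compatible with $\cH$.

\subsection{A common denominator}

\begin{lemma}\label{lem:common}
For each $k$ there is a denominator $Z_k$ such that $Z_k\otimes-$ splits every short exact sequence in $\cV_t^k$. There is also $l\ge k$ such that every object of $\cV_t^k$ has a presentation with $A,B\in\cD_t^l$.
\end{lemma}

\begin{proof}
Put $Y=\bigoplus_{p+q\le k}X^{p,q}$. By Corollary \ref{cor:finite} and Lemma \ref{lem:V}\eqref{V2}, we can choose $Z_k$ that splits all steps of a composition series of $Y$. Fix $T\in\cV_t$ and set
$$h(M)=\dim\Hom(T,Z_k\otimes M),\qquad\delta(M)=\sum_L[M:L]\,h(L)-h(M),$$
where $L$ runs over the simple objects. For an exact sequence $0\to M'\to M\to M''\to0$, left exactness of $\Hom$ gives
$$\delta(M)-\delta(M')-\delta(M'')=h(M')+h(M'')-h(M)\ge0.$$
Hence $\delta\ge0$, by induction on length, and $\delta$ cannot increase on passing to a subquotient. By the choice of $Z_k$ we have $\delta(Y^{\oplus j})=0$ for all $j$. So $\delta$ vanishes on $\cV_t^k$, and $\Hom(T,Z_k\otimes-)$ is exact there. Taking $T=Z_k\otimes M''$ gives the required splitting.

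It follows that for $M\in\cV_t^k$ the object $Z_k\otimes M$ is a summand of some $Z_k\otimes Y^{\oplus j}$. If $Z_k$ is a summand of $X^{\otimes d}$, then \eqref{eq:presentation} is a presentation with $l=k+2d$.
\end{proof}

\subsection{The functors \texorpdfstring{$\Phi_n$}{Phi}}
For $M\in\cV_t$, let $\underline M\in\wD$ be the restriction of $\Hom_{\cV_t}(-,M)$ to $\cD_t$. Define
$$\Phi_n:\cV_t\to\Ind\cR_n,\qquad\Phi_n(M)=\widehat F_n(\underline M).$$
This is a lax SM functor extending $F_n$. For $A\in\cD_t$, both $A\otimes\underline M$ and $\underline{A\otimes M}$ are the presheaf $B\mapsto\Hom(A^*\otimes B,M)$. Hence, naturally in $M$,
\begin{equation}\label{eq:projection}
F_n(A)\otimes\Phi_n(M)\cong\Phi_n(A\otimes M).
\end{equation}

\begin{lemma}\label{lem:exact}
For fixed $k$ and large $n$, the functor $\Phi_n$ is exact and faithful on $\cV_t^k$ and maps it to $\cR_n^k$. The functor $\cH\circ\Phi_n$ is also exact on $\cV_t^k$.
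\end{lemma}

\begin{proof}
Let $\xi$ be a short exact sequence in $\cV_t^k$. By \eqref{eq:projection} and Lemma \ref{lem:common}, the sequence $F_n(Z_k)\otimes\Phi_n(\xi)$ is split exact. So $\Phi_n$ is exact on $\cV_t^k$ as soon as $F_n(Z_k)\neq0$, and then it takes values in $\cR_n^k$. Applying $\cH$, we see that $F_{n-1}(Z_k)\otimes\cH\Phi_n(\xi)$ is split exact. So $\cH\Phi_n(\xi)$ is exact as soon as $F_{n-1}(Z_k)\ne0$.

The category $\cV_t^k$ has finitely many simple objects $L$, and each $Z_k\otimes L$ is a nonzero object of $\cD_t$. For large $n$ none of these is killed by $F_n$. Then $\Phi_n(L)\ne0$ by \eqref{eq:projection}, which gives faithfulness.
\end{proof}

\begin{proposition}\label{prop:equivalence}
For fixed $k$ and large $n$, the functor $\Phi_n:\cV_t^k\to\cR_n^k$ is an equivalence.
\end{proposition}

\begin{proof}
Take $l$ as in Lemma \ref{lem:common}, and take $n$ so large that $\Phi=\Phi_n$ is exact and faithful on $\cV_t^l$. All presentations below are chosen with $A,B\in\cD_t^l$.

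{\bf Step 1}: $\Phi$ is full on $\cV_t^k$. Given $\psi:\Phi(M)\to\Phi(M')$, choose $\alpha:A\twoheadrightarrow M$ and $\beta':M'\hookrightarrow B'$. By \ref{R1}, we have $\Phi(\beta')\,\psi\,\Phi(\alpha)=\Phi(h)$ for some $h:A\to B'$. The morphisms $\Ker\alpha\to B'$ and $A\to\Coker\beta'$ induced by $h$ are killed by $\Phi$, so they vanish. Thus $h=\beta'\phi\alpha$ for some $\phi$, and $\psi=\Phi(\phi)$.

{\bf Step 2}: $\Phi(L)$ is simple for every simple $L\in\cV_t^k$. Embed $L$ in a direct sum $B$ of objects $X^{p,q}$ with $p+q\le l$. Let $S\subset\Phi(L)\subset F_n(B)$ be a simple submodule. By \ref{R2}, $S$ is also a quotient of $F_n(B)$. By \ref{R1}, it is therefore the image of $F_n(h)$ for some nonzero $h\in\End(B)$. The composition of $h$ with $B\to B/L$ is killed by $\Phi$, so the image of $h$ lies in $L$ and hence equals $L$. Thus $S=\Phi(L)$.

{\bf Step 3}: for $M\in\cV_t^k$, every submodule $K\subset\Phi(M)$ comes from a subobject of $M$. We use induction on the length of $M$. If $K\ne0$, it contains a simple submodule. By Step 2 this submodule is isomorphic to some $\Phi(L)$, and by Step 1 its inclusion comes from an embedding $L\to M$. Apply the induction hypothesis to $K/\Phi(L)\subset\Phi(M/L)$.

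By Step 3, the essential image of $\cV_t^k$ is closed under subquotients. It contains $F_n(\cD_t^k)$, so it is all of $\cR_n^k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}
Fix $k$, take $l$ as in Lemma \ref{lem:common}, and let $n$ be large. The functors $\cH\circ\Phi_n$ and $\Phi_{n-1}$ are exact on $\cV_t^l$, and they are isomorphic on $\cD_t$ by \ref{R3}. The proof of Lemma \ref{lem:unique}, with presentations in $\cD_t^l$, extends this isomorphism uniquely to $\cV_t^k$. By Proposition \ref{prop:equivalence}, it follows that $\cH:\cR_n^k\to\cR_{n-1}^k$ is an equivalence for large $n$, and that the $\Phi_n$ identify $\cV_t^k$ with the inverse limit. By uniqueness, these identifications are compatible as $k$ grows. The union of the $\cV_t^k$ is $\cV_t$, so we obtain the required equivalence.

It remains to compare tensor products. Let $M,M'\in\cV_t^k$, and suppose that $\Phi_n$ is exact on $\cV_t^{2l}$. The structure map $\Phi_n(M)\otimes\Phi_n(M')\to\Phi_n(M\otimes M')$ is then invertible, since both sides are the image of $F_n(\beta\alpha\otimes\beta'\alpha')$. The isomorphisms $\cH\circ\Phi_n\cong\Phi_{n-1}$ respect these maps, by the last step in the proof of Lemma \ref{lem:unique}. \qed

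\section{Deligne's conjecture}\label{sec:Deligne}

The deduction in this section follows \cite[\S11]{EHS}.

\subsection{Reminder on Tannakian formalism}
Let $\cT$ be pre-Tannakian, with fundamental group $\pi(\cT)$. For an affine group scheme $G$ in $\cT$ and a homomorphism $\epsilon:\pi(\cT)\to G$, the category $\Rep_\cT(G,\epsilon)$ consists of the representations of $G$ on which $\pi(\cT)$ acts canonically. For $C\in\cT$, the group $GL(C)$ assigns $\Aut_R(R\otimes C)$ to a commutative algebra $R\in\Ind\cT$. Its formation commutes with exact SM functors. We use two theorems of Deligne.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \cite[8.17]{D1} An exact SM functor $U:\cT_1\to\cT$ between pre-Tannakian categories induces an equivalence $\cT_1\simeq\Rep_\cT(U(\pi(\cT_1)),\epsilon)$. The $R$-points of $U(\pi(\cT_1))$ are the SM automorphisms of $R\otimes U(-):\cT_1\to\Mod_R$.
\item\label{T2} \cite[0.5, 0.6]{D2} A tensor category generated by one object, on which some Schur functor vanishes, is equivalent to $\Rep(G,\epsilon)$ for an affine supergroup $G$.
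\end{enumerate}

\subsection{Proof of Theorem \ref{thm:Deligne}}
Part (a) is contained in Theorem \ref{thm:universal}.

For (b), apply \ref{T2} to the tensor subcategory generated by $C$. Then $C$ becomes a representation $G\to GL(m|n)$ with $m-n=t$, and we take for $U$ the restriction functor. Any functor $U$ as in (b) is faithful. So $S^\lambda C=0$ if and only if $S^\lambda\C^{m|n}=0$, that is, if and only if $\lambda_{m+1}>n$ \cite{BR}. This determines $(m,n)$. In both cases the factorization of $\cD_t\to\cT$ follows from \ref{D2}.

Suppose now that $\cT$ is pre-Tannakian, and let $\cT_1$ be the source of $U$. By \ref{T1}, it suffices to show that the evaluation map $U(\pi(\cT_1))\to GL(C)$ is an isomorphism.

In case (a), the functor $R\otimes U(-)$ is exact. By Lemma \ref{lem:unique}, its SM automorphisms are those of its restriction to $\cD_t$. By \ref{D2}, these form the group $\Aut_R(R\otimes C)$.

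In case (b), the evaluation map is the image under $U$ of the map $\pi(\cT_1)\to GL(\C^{m|n})$. The latter is an isomorphism, since the forgetful functor to super vector spaces takes it to the isomorphism of Tannakian reconstruction for $GL(m|n)$. \qed

\medskip

Corollary \ref{cor:Deligne} is case (a), applied to the category and the object used in the proof of Corollary \ref{cor:finite}.

\end{document}
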